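\documentclass[reqno,centertags]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\ti}{\widetilde}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\KdV}{KdV}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Dubrovin equations in infinite genus]{Dubrovin equations on hyperelliptic curves of infinite genus without Craig conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37K10, 34A55; Secondary 35Q53, 30E20}

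\begin{abstract}
We study the Dubrovin equations of the KdV hierarchy on real hyperelliptic curves whose branch points may accumulate anywhere. Under a pointwise density condition on the spectrum and a moment condition on its gaps, the initial value problem has exactly one solution. The trace formula turns it into a classical solution of the hierarchy, and for Parreau--Widom spectra the Abel map linearizes it. The density condition holds for every homogeneous set. It is strictly weaker than the Craig-type conditions used so far, and it allows the angular Dubrovin vector field to be unbounded. Uniqueness can fail if the density tends to zero at a single point, however slowly. We also construct a Parreau--Widom set carrying a solution that belongs to no Schr\"odinger operator and is not linearized by the Abel map.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper asks whether the Dubrovin equations, taken on their own, still determine the KdV hierarchy when the underlying curve has infinite genus.

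In finite genus, Gesztesy and Holden proved by an elementary computation that the Abel map linearizes every solution of the Dubrovin equations \cite[Theorem 5.1]{GH}. They also put forward the principle that these equations, together with a trace formula, generate the hierarchy \cite[Remark 5.4]{GH}. Our main result, Theorem \ref{main}, extends both statements to real curves of infinite genus whose spectrum $E$ satisfies a pointwise density condition. This covers all sets that are homogeneous in the sense of Carleson and have summable gaps. Existence and uniqueness hold even for some sets that violate the Parreau--Widom condition.

Section \ref{s2} introduces the curves, the density condition, and the Abel map. Section \ref{s3} recalls the hierarchy, and Section \ref{s4} estimates the symmetric functions of the divisor. Section \ref{s5} contains the main theorem and its proof. The examples in Section \ref{s6} show how much the theorem adds and how it fails for thinner sets. Appendix \ref{A} supplies the required facts about Herglotz functions.

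Infinite Dubrovin systems were studied by Levitan \cite{Le} for gaps that accumulate only at infinity. Craig \cite{Cr} admitted finite accumulation points and found conditions on the gaps that make the vector field Lipschitz. Binder, Damanik, Goldstein, and Luki\'c \cite{BDGL} added the KdV flow and showed that Dirichlet eigenvalues do not pause at the gap edges. Luki\'c and Young \cite{LY} treated the whole hierarchy. These are the results closest to ours. Conditions of the same type underlie the work on the Toda, NLS, and mKdV equations in \cite{BDLV}, \cite{FLLZ}, \cite{LL}. As far as we know, all earlier uniqueness theorems for the infinite system rest on a Lipschitz estimate. For a general homogeneous set the angular vector field is not even finite.

A second line of work bypasses the Dubrovin equations. Sodin and Yuditskii \cite{SY} constructed the Abel map in infinite genus and described the reflectionless potentials with homogeneous spectrum. Solutions of the hierarchy were built from Hardy spaces in \cite{EVY} and from tau-functions in \cite{KKZ}. It is known that the Abel map linearizes the Dirichlet data \emph{of reflectionless potentials}; see \cite{SY}, \cite{BDGL}, \cite{EVY}. These results do not say whether the Dubrovin equations have other solutions. We prove that under the density condition they have none, and that without it they can have some.

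Several of our tools are borrowed. Existence and linearization come from finite genus approximation, as in \cite{SY} and \cite{BDGL}. The function used to compare two solutions is modeled on Bennewitz's proof of the Borg--Marchenko theorem \cite{Be}. In that proof the function is entire from the outset. Here one of the two solutions has no operator attached to it, so the function could be singular anywhere on $E$. The new step is to exclude such singularities by applying Poltoratski's theorem \cite{Po} inside a level domain of the function. That theorem was brought into the study of reflectionless measures by Poltoratski and Remling \cite{PR}.

We treat only real branch points and only the KdV hierarchy. The complex curves and the other hierarchies of \cite{GH} are not considered.

\section{Hyperelliptic curves of infinite genus}\label{s2}

Throughout the paper,
\begin{equation}\label{E}
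E=[0,\infty)\setminus\bigcup_{j}(a_j,b_j),\qquad \gamma_j=b_j-a_j,\qquad \gamma=\sum_j\gamma_j<\infty,
\end{equation}
where $[a_j,b_j]\subset(0,\infty)$, $j=1,2,\dots$, are finitely or infinitely many disjoint intervals. The points $a_j,b_j$ are called \emph{edges}. The curve consists of two copies of $\bbC\setminus E$. We write $E_n$ for the set in which only the gaps with $j\le n$ are removed. The one-sided densities of $E$ are
\[
d_\pm(\lambda,h)=h^{-1}\big|\{u\in(0,h)\mid \lambda\pm u\in E\}\big|.
\]

\begin{definition}
The set $E$ satisfies \emph{condition} (D) if
\begin{itemize}
\item[(D0)] $\int_{E\cap(0,1)}d\lambda/\lambda=\infty$;
\item[(D1)] $\liminf_{h\downarrow0}\big(d_+(\lambda,h)+d_-(\lambda,h)\big)>0$ at every edge $\lambda$;
\item[(D2)] $\limsup_{h\downarrow0}\min\{d_+(\lambda,h),d_-(\lambda,h)\}>0$ at every other point $\lambda\in E\setminus\{0\}$.
\end{itemize}
\end{definition}

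No uniformity in $\lambda$ is required. By contrast, $E$ is \emph{homogeneous} if $d_++d_-\ge\tau>0$ for all $\lambda\in E$ and $0<h\le1$. Craig's conditions, as stated in \cite{BDGL}, and their strengthened forms in \cite{BDGL} and \cite{LY} all imply
\begin{equation}\label{craig}
K=\sup_j C_j\sum_{\ell\ne j}\frac{(\gamma_j\gamma_\ell)^{1/2}}{\rho_{j\ell}}<\infty,\qquad
C_j=b_j^{1/2}\prod_{\ell\ne j}\Big(1+\frac{\gamma_\ell}{\rho_{j\ell}}\Big)^{1/2},
\end{equation}
where $\rho_{j\ell}$ is the distance between the $j$th and the $\ell$th gap.

\begin{lemma}\label{classes}
Condition \textup{(D)} holds if $E$ is homogeneous, and it holds if \eqref{craig} does.
\end{lemma}

\begin{proof}
Suppose that $d_++d_-\ge\tau>0$ for all small $h$ and all points of $E$ near a given $\lambda\in E\setminus\{0\}$. If $\lambda$ is an edge, this gives (D1). Otherwise, for either sign, $E$ contains points $\lambda\pm u$ with arbitrarily small $u>0$, and for these $d_\pm(\lambda,2u)\ge\tau/2$. For small $h$ the two open sets $\{h\mid d_\pm(\lambda,h)<\tau/2\}$ are disjoint, and neither contains an interval $(0,h_0)$. Hence their union contains no such interval, which gives (D2). Positive upper density at $0$ implies (D0). This settles the homogeneous case.

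Now assume \eqref{craig} (compare \cite[Lemma A.1]{BDGL}). Let $\lambda\in E$, let $I=(\lambda-h,\lambda+h)\subset(0,\infty)$ meet a gap, and let the $j$th gap be the longest one that meets $I$. The part of $I$ on one side of this gap has length at least $h$. Therefore
\[
\frac K{C_j}\ge\sum_{\ell\ne j,\ (a_\ell,b_\ell)\cap I\ne\emptyset}\frac{\gamma_\ell}{\rho_{j\ell}}\ge\ln\frac{h}{|E\cap I|}.
\]
Since $C_j\ge b_j^{1/2}$, the first paragraph yields (D1) and (D2). If (D0) failed, then $C_j^2\ge b_j\exp\int_{(b_j,1)\setminus E}d\lambda/\lambda$ would be bounded below. Taking $h=\lambda\downarrow0$ in $E$, we would find positive upper density at $0$, a contradiction.
\end{proof}

A \emph{divisor} is a sequence $\hat\mu=(\mu_j,\sigma_j)_j$ with $\mu_j\in[a_j,b_j]$ and $\sigma_j=\pm1$, the two signs being identified at the edges. We put $\mu=(\mu_j)_j$. In the product topology the divisors form a compact torus $\calD$.

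Let $g$ be the Green's function of $\bbC\setminus E$ with pole at $-1$. The set $E$ is a \emph{Parreau--Widom set} if $g$ vanishes continuously on $E$ and $\sum_j\max_{[a_j,b_j]}g<\infty$. Let $\omega_k$ be the harmonic measure of $E\cap[b_k,\infty)$ in $\bbC\setminus E$. The Abel map of \cite{SY} has the components
\begin{equation}\label{abel}
A_k(\hat\mu)=\frac12\sum_j\sigma_j\big(\omega_k(\mu_j)-\omega_k(a_j)\big)\pmod 1 .
\end{equation}
Objects that belong to $E_n$ carry a superscript $n$. The differentials $\partial_z\omega_k^n\,dz$ are holomorphic on the curve of $E_n$, so $A^n$ is the classical Abel map in real coordinates. The next lemma is due to Sodin and Yuditskii \cite{SY}.

\begin{lemma}\label{abelconv}
For a Parreau--Widom set, $A_k$ is continuous and $A_k^n\to A_k$ uniformly on $\calD$.
\end{lemma}

\begin{proof}
Let $c>0$ be the minimum of $g$ on the circle with diameter $[-2,(a_k+b_k)/2]$. For $n\ge k$, the maximum principle gives $\omega^n_k\le g/c$ inside the circle and $1-\omega_k^n\le g/c$ outside. Every limit function of the $\omega_k^n$ thus has the boundary values of $\omega_k$ and equals $\omega_k$. The same bounds make the convergence uniform on each closed gap. They also bound the $j$th term of \eqref{abel}, $j\neq k$, by $c^{-1}\max_{[a_j,b_j]}g$, uniformly in $n$.
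\end{proof}

\section{The hierarchy}\label{s3}

We use the conventions of \cite{GH} and \cite[Ch.~1]{GHbook}. Let $\hat f_0=1$, and let $\hat f_k$, $k\ge1$, be the differential polynomials in $V$ without constant term that satisfy
\[
\hat f_{k,x}=-\tfrac14\hat f_{k-1,xxx}+V\hat f_{k-1,x}+\tfrac12V_x\hat f_{k-1}.
\]
Then $\hat f_1=V/2$. For $k\ge2$,
\begin{equation}\label{tri}
\hat f_k=(-1)^{k-1}2^{1-2k}\,\partial_x^{2k-2}V+\big(\text{a polynomial in }V,\dots,\partial_x^{2k-4}V\big).
\end{equation}
Fix $r\in\bbN$ and real constants $c_1,\dots,c_r$, and put $c_0=1$, $c_{r+1}=0$. For $k\le r+1$ define
\begin{equation}\label{fk}
f_k=\sum_{\ell=0}^kc_\ell\hat f_{k-\ell},\qquad F_k(z)=\sum_{\ell=0}^kf_\ell z^{k-\ell}.
\end{equation}
The $r$th equation of the hierarchy is $\KdV_r(V)=V_t-2f_{r+1,x}=0$.

Let $V$ be real, bounded, and continuous. For $z\in\bbC_+$, let $\psi_\pm$ be the solutions of $-\psi''+V\psi=z\psi$ that are square integrable at $\pm\infty$. The Weyl functions $m_\pm=\pm\psi_\pm'/\psi_\pm$ are Herglotz functions of $z$. The diagonal Green's function $G_V(z,x)$ satisfies
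\begin{equation}\label{weyl}
-1/G_V=m_++m_-,\qquad G_{V,x}/G_V=m_+-m_- .
\end{equation}
If potentials converge boundedly and locally uniformly, their Weyl functions converge. The potential $V$ is \emph{reflectionless} if, for every $x$, $\Re G_V(\lambda+i0,x)=0$ a.e.\ on the spectrum.

\begin{lemma}\label{sturm}
For $z\in\bbC_+$ and every interval $I$ of length $L$,
\[
\Im\int_I\frac{-dx}{G_V(z,x)}\le2\pi+2L\big(\|V\|_\infty+|z|+1\big).
\]
\end{lemma}

\begin{proof}
The Riccati equation $m_{+,x}=V-z-m_+^2$ gives
\[
m_++\partial_x\ln(m_++i)=\frac{V-z+im_+}{m_++i}.
\]
Integrate, and use $|m_++i|\ge\max\{1,|m_+|\}$ and $0<\arg(m_++i)<\pi$. The bound for $m_-$ follows by reflecting $x$.
\end{proof}

\section{Symmetric functions}\label{s4}

For a divisor $\hat\mu$ define
\begin{equation}\label{G}
G(z,\mu)=\frac1{2\sqrt{-z}}\prod_j\frac{z-\mu_j}{\sqrt{(z-a_j)(z-b_j)}}
=\frac1{2\sqrt{-z}}\exp\int\frac{\eta(\lambda)\,d\lambda}{\lambda-z},\qquad H=-\frac1G .
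\end{equation}
Here $\eta=\frac12$ on $(a_j,\mu_j)$, $\eta=-\frac12$ on $(\mu_j,b_j)$, and $\eta=0$ elsewhere. Both $G$ and $H$ are Herglotz functions. The function $\xi=\pi^{-1}\arg H(\cdot+i0)$ equals $\frac12$ a.e.\ on $E$, equals $0$ on each $(a_j,\mu_j)$, and equals $1$ on $(-\infty,0)$ and on each $(\mu_j,b_j)$.

Let $p$ be the Poisson integral in $\bbC_+$ of the indicator function of $E$. Then $|\arg H-\pi/2|\le(1-p)\pi/2$. This bound and the form of the Poisson kernel give
\begin{equation}\label{cone}
\Im H\ge p\,|H|,\qquad p(\lambda+iy)\ge\frac{d_+(\lambda,y)+d_-(\lambda,y)}{2\pi}.
\end{equation}
If $\mu_j\in(a_j,b_j)$, the measure of $H$ has at $\mu_j$ the mass
\begin{equation}\label{w}
w_j=\frac1{\partial_zG(\mu_j,\mu)}=2\sqrt{\mu_j(\mu_j-a_j)(b_j-\mu_j)}\prod_{\ell\ne j}\frac{\sqrt{(\mu_j-a_\ell)(\mu_j-b_\ell)}}{|\mu_j-\mu_\ell|}.
\end{equation}
On this part of $\calD$, $w_j$ is positive and continuous. We set $w_j=0$ when $\mu_j$ is an edge. Under (D), the measures of $G$ and $H$ have no singular part on $E$, by fact (H2) of Appendix \ref{A}.

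For the $r$th flow we assume the moment condition
\begin{equation}\label{mom}
\sum_j\gamma_jb_j^{r+1/2}<\infty .
\end{equation}
For $k\le r+1$ define $\hat f_k(\mu)$ by the formal identity
\[
\sum_{k\ge0}\hat f_k(\mu)z^{-k}=\exp\sum_{m\ge1}\frac{Q_m}{2m}z^{-m},\qquad Q_m=\sum_j(a_j^m+b_j^m-2\mu_j^m),
\]
and define $f_k$ and $F_k$ on $\calD$ by \eqref{fk}. Differentiation with respect to $\mu_j$ multiplies the series by $(\mu_j-z)^{-1}$. Hence
\begin{equation}\label{df}
\partial f_k/\partial\mu_j=-F_{k-1}(\mu_j).
\end{equation}
By \eqref{G}, $2\sqrt{-z}\,G=\sum_{k\le r}\hat f_kz^{-k}+O(|z|^{-r-1})$ on every nonreal ray, uniformly on $\calD$. On such rays, therefore,
\begin{equation}\label{ray}
F_r(z)H(z,\mu)=-2\sqrt{-z}\sum_{\ell=0}^rc_\ell z^{r-\ell}+O(|z|^{-1/2}).
\end{equation}

\begin{lemma}\label{sums}
One always has $\sum_jw_j\mu_j^{-1/2}\le\gamma$. Under \textup{(D)}, each $w_j$ is continuous on $\calD$. If \eqref{mom} holds as well, then $\sum_jw_j(1+\mu_j)^r$ converges uniformly on $\calD$.
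\end{lemma}

\begin{proof}
The functions $U_1=\prod_j\frac{b_j-z}{\mu_j-z}$ and $U_2=-\prod_j\frac{a_j-z}{\mu_j-z}$ have nonnegative imaginary part in $\bbC_+$. Their measures have total masses $\sum_j(b_j-\mu_j)$ and $\sum_j(\mu_j-a_j)$. Since $H^2=4zU_1U_2$, the number $w_j\mu_j^{-1/2}$ is twice the geometric mean of their masses at $\mu_j$. It is at most the sum of these masses, and the first claim follows.

Under (D),
\[
\Im H(i,\mu)=\frac1\pi\int_E\frac{|H(\lambda+i0,\mu)|}{1+\lambda^2}\,d\lambda+\sum_j\frac{w_j}{1+\mu_j^2}.
\]
The left side is continuous. The function $\eta$, and with it its Hilbert transform, depends continuously on $\mu$ in $L^2$. So the integral is lower semicontinuous by Fatou's lemma. Each term of the series is lower semicontinuous too. Hence all terms are continuous, and the series converges uniformly by Dini's theorem.

Finally, let $R\ge1$ and apply the first claim after closing all gaps with $b_\ell<R/2$. For $\mu_j\ge R$ this changes $w_j$ by a factor between $e^{-\gamma}$ and $e^\gamma$. Thus $\sum_{\mu_j\ge R}w_j\mu_j^{-1/2}\le e^\gamma\sum_{2b_\ell\ge R}\gamma_\ell$. Integration by parts in $R$ gives
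\[
\sum_{\mu_j\ge R}w_j\mu_j^r\le e^\gamma\sum_{2b_\ell\ge R}\gamma_\ell(2b_\ell)^{r+1/2},
\]
which tends to $0$ as $R\to\infty$. The terms with $\mu_j<R$ are controlled by the preceding paragraph.
\end{proof}

\begin{lemma}\label{edge}
Assume \textup{(D1)}, let $e\in\{a_j,b_j\}$, and put $s=|\mu_j-e|$. There are $C,\delta>0$, independent of $\mu$, such that for $0<y\le\gamma_j$,
\begin{align}
|H(e+iy,\mu)|&\le C &&\text{if } s\ge\gamma_j/2,\label{e1}\\
|H(e+iy,\mu)|&\le C\,\frac{w_j}s\min\Big\{\frac ys,\frac sy\Big\}^\delta&&\text{if }0<s\le\gamma_j/2,\label{e2}\\
|H(e+iy,\mu)|&\ge C^{-1}y^{-\delta}&&\text{if }s=0.\label{e3}
\end{align}
Moreover, $|H(iy,\mu)|\le|H(i,\mu)|$ for $0<y\le1$.
\end{lemma}

\begin{proof}
Put $v(y)=\ln|H(e+iy,\mu)|$. The exponential representation of $H$ gives
\begin{equation}\label{vprime}
yv'(y)=\int_0^\infty\big(\xi(e-u)-\xi(e+u)\big)k_y(u)\,du,\qquad k_y(u)=\frac{2uy^2}{(u^2+y^2)^2},
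\end{equation}
and $\int_0^sk_y\,du=s^2/(s^2+y^2)$. With $0$ in place of $e$ the integrand is nonnegative, which proves the last claim.

Let $e=b_j$. (For $e=a_j$, reflect about $e$ and replace $\xi$ by $1-\xi$.) By (D1) there is $\tau>0$ with $d_+(e,y)\ge\tau$ for all $y\le\gamma_j$. Since $k_y\ge\tau/(4y)$ on $(\tau y/2,y)$, the set $\{u>0\mid e+u\in E\}$ has $k_y$-mass at least $2\delta:=\tau^2/8$. Hence $\int\xi(e+u)k_y\,du\in[\delta,1-\delta]$. Also, $\xi(e-u)$ equals $1$ for $u<s$ and $0$ for $s<u<\gamma_j$. Consequently
\[
\delta-\frac{y^2}{s^2+y^2}\le yv'(y)\le-\delta+\frac{s^2}{s^2+y^2}+\frac{y^2}{\gamma_j^2+y^2}.
\]
For $s=0$, integrate the upper bound from $y$ to $\gamma_j$ to obtain \eqref{e3}. For $s>0$, integrate between $y$ and $s$, using the lower bound if $y\le s$ and the upper bound if $y\ge s$. The result is
\[
|H(e+iy,\mu)|\le3\min\{y/s,s/y\}^\delta\,|H(e+is,\mu)|.
\]
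This proves \eqref{e1}, by compactness of $\calD$.

If $s\le\gamma_j/2$, the function $H_*(z)=H(z,\mu)(\mu_j-z)/(e-z)$ is analytic and zero-free on $(\bbC\setminus\bbR)\cup(\mu_j-s,\mu_j+s)$, and its argument is bounded there by $2\pi$. By scaling, $|H_*(e+is)|\le C|H_*(\mu_j)|=Cw_j/s$ with an absolute constant $C$. This proves \eqref{e2}.
\end{proof}

\section{Dubrovin equations and linearized flows}\label{s5}

The Dubrovin equations and the trace formula read
\begin{align}
\mu_{j,x}&=\sigma_jw_j,\label{dubx}\\
\mu_{j,t}&=F_r(\mu_j)\,\sigma_jw_j,\label{dubt}\\
V&=\sum_j(a_j+b_j-2\mu_j).\label{trace}
\end{align}

\begin{definition}
A \emph{solution of the $x$-system} on an interval is a continuous map $\hat\mu$ into $\calD$ such that \eqref{dubx} holds wherever $\mu_j\in(a_j,b_j)$, and no $\mu_j$ is constant on a subinterval. A solution on $\bbR$ is \emph{spectral} if $G(z,\mu(x))=G_V(z,x)$ with $V$ given by \eqref{trace}. A \emph{solution of the $(x,t)$-system} is a continuous map $\hat\mu\colon\bbR^2\to\calD$ that solves the $x$-system for every $t$ and satisfies \eqref{dubt} wherever $\mu_j\in(a_j,b_j)$.
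\end{definition}

Resting at an edge has to be excluded already in genus one. The angular form of the equations in \cite{Cr}, \cite{BDGL}, \cite{LY} excludes it automatically, so the solutions considered there are solutions in our sense.

\begin{theorem}\label{main}
Let the set $E$ in \eqref{E} satisfy \textup{(D)}, and let $\hat\mu^0\in\calD$.
\begin{itemize}
\item[(i)] The $x$-system has a solution on $\bbR$ with $\hat\mu(0)=\hat\mu^0$. Every solution with this initial value, on any interval, is a restriction of it. This solution is spectral. Every bounded continuous reflectionless potential with spectrum $E$ arises in this way.
\item[(ii)] If \eqref{mom} holds, the $(x,t)$-system has exactly one solution with $\hat\mu(0,0)=\hat\mu^0$. The function \eqref{trace} then has continuous derivatives $V_t$ and $\partial_x^kV$, $k\le2r+1$, and satisfies $\KdV_r(V)=0$.
\item[(iii)] If $E$ is also a Parreau--Widom set, there are real numbers $\alpha_k,\beta_k$, independent of $\hat\mu^0$, such that every solution in \textup{(ii)} satisfies
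\begin{equation}\label{linear}
A_k(\hat\mu(x,t))=A_k(\hat\mu^0)+\alpha_kx+\beta_kt\pmod1 .
\end{equation}
For the solutions in \textup{(i)}, this holds with $t=0$ and without \eqref{mom}.
\end{itemize}
\end{theorem}

For the sets $E_n$ the following facts are classical; see \cite[Ch.~1]{GHbook}. Both systems have global solutions $\hat\mu^n$ for every initial divisor, and these are spectral for each $t$. The functions $\hat f^n_k(\mu^n)$ are the differential polynomials $\hat f_k$ of $V^n$ \cite[Lemma 4.3]{GH}. Formula \eqref{linear} holds with constants $\alpha_k^n,\beta_k^n$ \cite[Theorems 4.5 and 5.1]{GH}. The residue theorem for the rational function $H^n\partial_z\omega_k^n$ shows that
\begin{equation}\label{freq}
\alpha_k^n=\tfrac12\lim_{u\to\infty}u^{1/2}\big(1-\omega_k^n(-u)\big).
\end{equation}

\begin{lemma}\label{limit}
Assume \textup{(D1)}. Let $\hat\mu^n$ be such solutions of the $x$-system for a sequence $n\to\infty$, with initial values that converge coordinatewise to $\hat\mu^0$. Then a subsequence converges, coordinatewise and locally uniformly, to a spectral solution for $E$ with initial value $\hat\mu^0$. Under \eqref{mom} the same holds for the $(x,t)$-system. If $E$ is a Parreau--Widom set, the limit satisfies \eqref{linear} with $\alpha_k=\lim\alpha_k^n$ and $\beta_k=\lim\beta_k^n$ along the subsequence.
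\end{lemma}

\begin{proof}
By the first claim of Lemma \ref{sums}, the functions $\mu_j^n$ are Lipschitz, uniformly in $n$. Pass to a subsequence along which $\mu_j^n\to\mu_j$ for every $j$. Near a point where $\mu_j\in(a_j,b_j)$, the signs $\sigma^n_j$ are locally constant for large $n$, and $w_j^n\to w_j>0$ uniformly. So the signs converge, and the limit satisfies \eqref{dubx}. Under \eqref{mom} we have $F_r^n\to F_r$, which gives \eqref{dubt}. The potentials $V^n$ converge to $V$ boundedly and locally uniformly. Hence $G(z,\mu(x))=G_V(z,x)$.

Suppose that $\mu_j$ were equal to an edge $e$ on an $x$-interval $I$. By \eqref{cone}, (D1), and \eqref{e3}, $\Im\int_IH(e+iy,\mu(x))\,dx$ would tend to $\infty$ as $y\downarrow0$. This contradicts Lemma \ref{sturm}.

The last claim follows from Lemma \ref{abelconv}, because affine maps into $\bbR/\bbZ$ can converge locally uniformly only if their slopes converge.
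\end{proof}

Now let $\hat\mu$ be an arbitrary solution of the $x$-system on $[0,L]$. On each component of $\{x\mid\mu_j(x)\in(a_j,b_j)\}$ the function $\mu_j$ is strictly monotone. Unless the component contains $0$ or $L$, $\mu_j$ crosses the whole gap on it. By uniform continuity there are finitely many components. Hence $\mu_j$ lies at an edge for only finitely many $x$. Put
\begin{equation}\label{Phi}
\Phi(z)=\int_0^LH(z,\mu(x))\,dx,\qquad N_j(\lambda)=\#\{x\in[0,L]\mid\mu_j(x)=\lambda\}.
\end{equation}
On $(a_j,b_j)$, $N_j$ is a step function. Apart from its values at the jumps, it is odd exactly between $\mu_j(0)$ and $\mu_j(L)$, and
\begin{equation}\label{jump}
N_j'=\sigma_j(0)\delta_{\mu_j(0)}-\sigma_j(L)\delta_{\mu_j(L)}\quad\text{on }(a_j,b_j).
\end{equation}

\begin{lemma}\label{Philem}
Assume \textup{(D1)}. The Herglotz function $\Phi$ has the following properties.
\begin{itemize}
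\item[(a)] $\Im\Phi\ge p|\Phi|$, and $\Phi(z)=-2L\sqrt{-z}\,\exp\int\frac{\theta(\lambda)\,d\lambda}{\lambda-z}$, where $\theta$ is real, $|\theta|\le\frac12$, and $\theta=0$ outside the gaps.
\item[(b)] $\Phi(z)-\int_{a_j}^{b_j}\frac{N_j(\lambda)\,d\lambda}{\lambda-z}$ continues analytically through $(a_j,b_j)$ and is real there.
\item[(c)] If $e$ is an edge or $e=0$, then $\Phi(e+iy)$ stays bounded as $y\downarrow0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The inequality follows from \eqref{cone}. Let $q<1$ be the Poisson integral of the indicator function of the gaps. By \eqref{G}, $H/(-2\sqrt{-z})$ lies in the convex sector $|\arg\zeta|\le\pi q(z)/2$, and it tends to $1$ as $z\to i\infty$, uniformly in $x$. Its mean over $[0,L]$ has the same two properties. They give the stated representation.

(b) The function $H-w_j/(\mu_j-z)$ is a Herglotz function whose measure does not charge $(a_j,b_j)$. Its value at $i$ is bounded on $\calD$. So it is analytic and real on the gap, with local bounds that are uniform in $x$. By \eqref{dubx}, $w_j\,dx=|d\mu_j|$, and the integral of $w_j/(\mu_j-z)$ over $[0,L]$ is the Cauchy integral of $N_j$.

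(c) For $e=0$ use the last claim of Lemma \ref{edge}. For an edge, \eqref{e1}, \eqref{e2}, and $w_j\,dx=|ds|$ give
\[
|\Phi(e+iy)|\le CL+C\max N_j\int_0^\infty\min\Big\{\frac ys,\frac sy\Big\}^\delta\frac{ds}s=CL+\frac{2C}\delta\max N_j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(i)}]
Lemma \ref{limit} provides a spectral solution with initial value $\hat\mu^0$. We mark its data by a tilde. Let $\hat\mu$ be any solution on $[0,L]$ with the same initial value. (Intervals $[-L,0]$ are handled by reversing $x$ and all signs.) On $\bbC_+$ define
\[
\Delta=\Phi-\ti\Phi,\qquad G_1=G(\cdot,\mu(L)),\qquad G_2=G(\cdot,\ti\mu(L)),\qquad
\chi=G_1^{1/2}G_2^{1/2}\sinh(\Delta/2),
\]
with principal square roots. We shall prove that $\chi=0$.

\emph{Step 1: $\chi$ has real boundary values a.e.\ and is bounded near each point of $\bbR\setminus E$.}
Almost everywhere on $E$, the functions $G_1,G_2,\Phi,\ti\Phi$ take values in $i(0,\infty)$, so $\chi$ is real. On $(-\infty,0)$ all factors are real and analytic.

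Consider the $j$th gap. The two solutions have the same initial divisor, so by \eqref{jump} the only jumps of $N_j-\ti N_j$ are the unit jumps contributed by $\mu_j(L)$ and $\ti\mu_j(L)$. Lemma \ref{Philem}(b) gives, near compact subsets of the gap,
\[
e^{\pm\Delta(z)/2}=O\big(|z-\mu_j(L)|^{-1/2}|z-\ti\mu_j(L)|^{-1/2}\big).
\]
The zeros of $G_1G_2$ cancel these singularities. Furthermore, $\Im\Delta=\pi(N_j-\ti N_j)$ on the gap. This is an odd multiple of $\pi$ exactly between $\mu_j(L)$ and $\ti\mu_j(L)$, that is, exactly where $G_1G_2<0$. Thus $\chi$ is real on the gap.

\emph{Step 2: there are $R_m\to\infty$ such that $\Delta$ and $\chi$ tend to $0$ uniformly on the three nonreal sides of the rectangles $[-R_m,R_m]\times(0,R_m]$.}
The exponents in the representations of $\Phi,\ti\Phi,G_1,G_2$ belong to $H^2(\bbC_+)$. The sum $S$ of their vertical maximal functions therefore lies in $L^2(\bbR)$ \cite[Ch.~II]{Ga}. Choose $R_m\to\infty$ with $R_m^{1/2}S(R_m)\to0$. On the left and upper sides the exponents are at most $\gamma/R_m$ in modulus. So they are $o(R_m^{-1/2})$ on all three sides, and $\Delta$, $G_1$, $G_2$ tend to $0$ there.

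\emph{Step 3: if $\chi\ne0$, there is a curve in $\bbC_+$, ending at a point $\lambda\in E$, along which}
\begin{equation}\label{curve}
|\Phi|+|\ti\Phi|\to\infty,\qquad p\to0 .
\end{equation}
By Step 2, $\chi$ is not constant. So $\pm\Im\chi>0$ somewhere, for at least one sign. Theorem \ref{level} gives a curve $\Gamma$ on which $\Im\chi$ keeps this sign, and along which $\chi\to\infty$, $G_1/\chi\to0$, and $G_2/\chi\to0$. Hence
\[
\sinh^2(\Delta/2)=\chi^2/(G_1G_2)\to\infty ,
\]
and $\Re\Delta$ tends to $+\infty$ or to $-\infty$ along $\Gamma$. In particular $\sinh(\Delta/2)=\pm\frac12e^{\pm\Delta/2}(1+o(1))$.

On $\Gamma$, each of $\chi$ and $G_1^{1/2}G_2^{1/2}$ stays in a half-plane. So $\sinh(\Delta/2)$ has a bounded continuous argument, and therefore $\Im\Delta$ is bounded on $\Gamma$.

Since $\chi\to\infty$, Step 2 shows that $\Gamma$ is bounded. By Lemma \ref{sturm}, $\Im\ti\Phi$ is bounded on $\Gamma$, and then so is $\Im\Phi$. Lemma \ref{Philem}(a) now shows that $p\,(|\Phi|+|\ti\Phi|)$ is bounded on $\Gamma$. As $|\Delta|\to\infty$, this proves \eqref{curve}. By Step 1 the cluster set of $\Gamma$ is a connected subset of $E$. It is a single point, because $p$ tends to $1$ at interior points of $E$.

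\emph{Step 4: no such curve exists.}
By Lemma \ref{nocurve}, the inequality in (D2) fails at $\lambda$. So $\lambda$ is an edge or $\lambda=0$. The bounded analytic function $(\Phi+i)^{-1}(\ti\Phi+i)^{-1}$ tends to $0$ along $\Gamma$. By Lindel\"of's theorem it also tends to $0$ along $\lambda+iy$ as $y\downarrow0$. This contradicts Lemma \ref{Philem}(c).

Hence $\chi=0$. So $\Delta$ is constant, and $\Delta=0$ by Step 2. The same holds for every smaller $L$. Differentiation in $L$ gives $H(\cdot,\mu(x))=H(\cdot,\ti\mu(x))$, that is, $\mu=\ti\mu$. The signs then agree by \eqref{dubx}.

Finally, let $V$ be bounded, continuous, and reflectionless with spectrum $E$. Then $G_V(z,x)=G(z,\mu(x))$ with continuous $\mu$ \cite{Cr}. Since $G_{V,x}^2-2G_VG_{V,xx}+4(V-z)G_V^2=1$, we have $G_{V,x}=\pm1$ at a zero of $G_V$ in a gap. The implicit function theorem gives \eqref{dubx}. Resting at an edge is excluded as in Lemma \ref{limit}. So $\hat\mu$ is a solution, and it is spectral by uniqueness. As $G_V$ determines $V$, the potential is given by \eqref{trace}.
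\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(ii)} and \textup{(iii)}]
Existence follows from Lemma \ref{limit}. Let $\hat\mu$ be any solution of the $(x,t)$-system. By Lemma \ref{sums}, the right sides of \eqref{dubx} and \eqref{dubt} are continuous and vanish when $\mu_j$ is an edge. The mean value theorem shows that both equations hold at such points too. The same lemma justifies the termwise differentiations below.

By \eqref{df}, $f_{k,x}=-\sum_jF_{k-1}(\mu_j)\mu_{j,x}$ for $1\le k\le r+1$. In particular,
\begin{equation}\label{kdv}
V_t=-2\sum_jF_r(\mu_j)\mu_{j,x}=2f_{r+1,x},
\end{equation}
and both sides are continuous. Likewise,
\begin{equation}\label{Gt}
\frac{G_t}G-F_r(z)\frac{G_x}G=\sum_j\frac{F_r(\mu_j)-F_r(z)}{\mu_j-z}\mu_{j,x}
=\sum_{k=1}^rz^{r-k}\sum_jF_{k-1}(\mu_j)\mu_{j,x}=-F_{r,x}(z).
\end{equation}

We must still identify $f_k(\mu)$ with the differential polynomial $f_k$. Fix $t$. By (i) and Lemma \ref{limit}, $\hat\mu(\cdot,t)$ is a limit of finite genus solutions, and $\hat f_k^n(\mu^n)\to\hat f_k(\mu)$ locally uniformly for $k\le r+1$. Use induction on $k$ in \eqref{tri}, with interpolation for the derivatives of odd order. It shows that $V^n\to V$ in $C^{2r}_{\rm loc}$ and that $\hat f_k(\mu)$ is the differential polynomial $\hat f_k$ of $V$. The same induction shows that $t\mapsto V(\cdot,t)\in C^{2r}_{\rm loc}$ is continuous. Since $\hat f_{r+1,x}$ is continuous, $\partial_x^{2r+1}V$ exists and is continuous. Thus \eqref{kdv} says that $\KdV_r(V)=0$.

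For uniqueness we follow the Weyl solutions in time, as in \cite{Ry} and \cite{LY}. By \eqref{Gt}, the form $H\,dx+F_rH\,dt$ is closed. Let $\Phi$ now denote its primitive that vanishes at $(0,0)$, and put $\psi_\pm=G^{1/2}e^{\pm\Phi/2}$ for nonreal $z$. By (i) and \eqref{weyl}, these functions solve $\psi_{xx}=(V-z)\psi$. By \eqref{Gt}, they also solve $\psi_t=F_r\psi_x-\frac12F_{r,x}\psi$. Hence
\[
Y=\begin{pmatrix}\psi_+&\psi_-\\ \psi_{+,x}&\psi_{-,x}\end{pmatrix}\quad\text{satisfies}\quad \det Y=1,\quad
Y_t=\begin{pmatrix}-\frac12F_{r,x}&F_r\\ (V-z)F_r-\frac12F_{r,xx}&\frac12F_{r,x}\end{pmatrix}Y .
\]
The coefficient matrix is a traceless polynomial in $z$. So for fixed $(x,t)$ we have $Y(x,t)=T(z)Y(x,0)$, where $T$ is entire of finite order and $\det T=1$.

Take a second solution with the same value at $(0,0)$, marked by a tilde. By (i), $\ti Y(x,0)=Y(x,0)$, so $Y\ti Y^{-1}=T\ti T^{-1}$ is entire of finite order. Its upper right entry is
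\[
-2G^{1/2}\ti G^{1/2}\sinh\big((\Phi-\ti\Phi)/2\big).
\]
By \eqref{ray}, this tends to $0$ on every nonreal ray. It vanishes identically by the Phragm\'en--Lindel\"of principle. Hence $\Phi=\ti\Phi$, and differentiation in $x$ shows that the two solutions coincide.

By uniqueness, the convergence in Lemma \ref{limit} holds along the full sequence. The last claim of that lemma is then (iii).
\end{proof}

\begin{corollary}
If the set $E$ in \eqref{E} is homogeneous, every solution of the $x$-system is linearized by the Abel map and extends to an almost periodic map on $\bbR$. Under \eqref{mom}, every solution of the $(x,t)$-system is linearized and is almost periodic on $\bbR^2$.
\end{corollary}

\begin{proof}
A homogeneous set is a Parreau--Widom set, and its Abel map is a homeomorphism from $\calD$ onto $\prod_k\bbR/\bbZ$ \cite{SY}. Apply Lemma \ref{classes} and Theorem \ref{main}.
\end{proof}

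\begin{remark}
The hypotheses of \cite{BDGL} and \cite{LY} imply \eqref{mom} as well as (D). The first paper has $r=1$ and assumes $\sum_j\gamma_j(1+a_j^2)<\infty$. The hypotheses of the second give $\sum_j\gamma_j^{1/2}<\infty$ and $\sup_jC_j\gamma_j^{1/2}(1+a_j^r)^{3/2}<\infty$, and $C_j\ge b_j^{1/2}$. So Theorem \ref{main} contains their existence and uniqueness statements for the Dubrovin system. Condition \eqref{mom} is the moment condition of \cite{EVY}.
\end{remark}

\section{Examples}\label{s6}

\textbf{Sets beyond Craig's conditions.}
Take the gaps $(1,2)$ and $(2+4^{-k},2+2\cdot4^{-k})$, $k\in\bbN$. The resulting set is homogeneous. In angular variables the $j$th component of the Dubrovin vector field is $w_j((\mu_j-a_j)(b_j-\mu_j))^{-1/2}$. Put the divisor at the left edge of every small gap, and let its point in $(1,2)$ tend to $2$. Each factor of the product in \eqref{w} increases to $\sqrt2$, so this component tends to infinity. No choice of metric makes such a field Lipschitz.

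Next, divide the $k$th small gap into $n_k$ gaps by inserting equally spaced short bands. As these bands shrink, the Green's function of the set that has only these $n_k$ gaps converges to that of the undivided gap, away from the points to which the bands shrink. If $n_k$ is large and the bands are short, its maxima over the $n_k$ gaps add up to at least $1$. Opening the remaining gaps only increases the Green's function. Doing this for every $k$ gives a set that satisfies (D) but is not a Parreau--Widom set. Parts (i) and (ii) of Theorem \ref{main} apply to it for every $r$.

\textbf{Slowly vanishing density.}
The positivity in (D2) cannot be relaxed to any rate of decay.

\begin{theorem}\label{rate}
Let $\varepsilon(h)>0$ tend to $0$ as $h\downarrow0$. There is a set $E$ that satisfies \textup{(D)} except at the point $2$, for which
\[
\limsup_{h\downarrow0}\,\min\{d_+(2,h),d_-(2,h)\}/\varepsilon(h)=\infty,
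\]
and whose $x$-system has two solutions with the same initial value.
\end{theorem}

\begin{proof}
Choose $h_1\le\frac12$ and $h_{k+1}\le h_k/8$ such that $\vartheta_k=\varepsilon(h_k)^{1/2}\le2^{-k}$. Put
\[
E=[0,1]\cup\{2\}\cup[3,\infty)\cup\bigcup_k\big\{\lambda\bigm|(1-\vartheta_k)h_k\le|\lambda-2|\le h_k\big\}.
\]
Then $d_\pm(2,h_k)\ge\vartheta_k$. We exploit the fact that a reflectionless measure on such a set can have an atom at $2$ \cite[Theorem 1.2]{PR}.

The point $\nu_k=2+h_k/4$ lies in a gap, and $|\lambda-\nu_k|\ge|\lambda-2|/2$ on $E$. So we can choose $n=n(k)\to\infty$ such that $I_k=\int_{E_n\cap[1,3]}d\lambda/|\lambda-\nu_k|\le9$. Define two divisors for $E_n$. Both have $\mu_j=b_j$ in the gaps to the left of $\nu_k$ and $\mu_j=a_j$ in the gaps to its right. In the remaining gap they have the point $(\nu_k,\pm1)$. Comparing $H$ with the corresponding function for the single gap $(1,3)$, we find that the mass at $\nu_k$ is
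\[
w=2\sqrt{\nu_k(\nu_k-1)(3-\nu_k)}\,e^{-I_k/2}\ge e^{-5}.
\]
For the two finite genus solutions, $G_x/G=\pm w/(\nu_k-i)$ at $z=i$ and $x=0$.

As $k\to\infty$, both divisors converge to the same point of $\calD$. Lemma \ref{limit} gives two solutions with this initial value. By \eqref{weyl}, $G_x/G$ passes to the limit, so the two solutions differ.
\end{proof}

\textbf{A solution that is not linearized.}
It is also essential that (D2) involves both sides of $\lambda$. The set in the next theorem has positive lower density at each of its points. By \cite{PR}, none of its reflectionless measures has a singular part on $E$.

\begin{theorem}\label{ghost}
There is a Parreau--Widom set $E\supset[0,1]$ that satisfies \textup{(D)} except at the point $1$, and a solution of its $x$-system on $\bbR$, with the following properties. The function $G(z,\mu(x))$ is not the diagonal Green's function of any bounded continuous potential, and $x\mapsto A_1(\hat\mu(x))$ is not affine.
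\end{theorem}

\begin{proof}
Let $\lambda_j=1+4^{-j}$ and $\varepsilon_j=\exp(-4^jM)$, where $M$ is large. Put
\[
E=[0,1]\cup\bigcup_{j\ge1}[\lambda_j,\lambda_j+\varepsilon_j]\cup[2,\infty),\qquad a_j=\lambda_j+\varepsilon_j,\quad b_j=\lambda_{j-1}.
\]
Every point of $E$ lies in a nondegenerate subinterval of $E$, so $g$ vanishes continuously on $E$. Comparison with $E_*=[0,1]\cup[2,\infty)$ gives $g(\lambda)\le C(\lambda-1)^{1/2}$ on $(1,2)$. Hence $E$ is a Parreau--Widom set. Regrouping the factors in \eqref{G}, we obtain
\[
G(z,\mu)=\frac1{2\sqrt{-z}}\sqrt{\frac{z-1}{z-2}}\,\prod_jq_j(z),\qquad q_j(z)=\frac{z-\mu_j}{\sqrt{(z-\lambda_j)(z-a_j)}}.
\]

Substitute $\mu_j=\lambda_j+\varepsilon_j\cosh^2(s_j/2)$ with $s_j\ge0$, and take $\sigma_j=1$. Then \eqref{dubx} follows from
\begin{equation}\label{s}
s_j'=\kappa_j:=2\sqrt{\frac{\mu_j(2-\mu_j)}{\mu_j-1}}\prod_{\ell\ne j}|q_\ell(\mu_j)|^{-1}.
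\end{equation}
On the box $0\le s_j\le2^{j+2}$ we have $\mu_j-\lambda_j\le\exp(-4^j(M-2))$. For large $M$, all points $z=\mu_j$ with $j\ne\ell$, and all points $z=1+iy$, satisfy $|z-\lambda_\ell|\ge4^{-\ell}/2$. At these points
\[
\big|\ln|q_\ell(z)|\big|\le C4^\ell\exp(-4^\ell(M-2)).
\]
So for large $M$ each $\kappa_j$ is continuous on the box, and $2^j\le\kappa_j\le2^{j+2}$. Apply the Schauder--Tychonoff theorem to the paths on $[0,1]$ with $s_j(0)=0$ and $2^j\le s_j'\le2^{j+2}$. It gives a solution of \eqref{s}, and $\mu_j(x)\in(a_j,b_j)$ for $0<x\le1$. We continue this solution of the $x$-system to $x\le0$ and to $x\ge1$ by solutions from Lemma \ref{limit}.

For $0\le x\le1$ the same estimates give $|H(1+iy,\mu(x))|\ge cy^{-1/2}$ for $0<y\le1$. Since $[0,1]\subset E$, \eqref{cone} shows that $\Im\int_0^1H(1+iy,\mu(x))\,dx\to\infty$ as $y\downarrow0$. By Lemma \ref{sturm}, $G$ is not a diagonal Green's function.

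For $x\le0$, $A_1(\hat\mu(x))$ is affine with slope $\lim\alpha_1^n$. The function $\omega_1^n$ is at most the harmonic measure of $[2,\infty)$ in $\bbC\setminus E_*$. By \eqref{freq}, the slope is therefore at least the frequency $\alpha_*>0$ of $E_*$, which does not depend on $M$.

Let $g_j$ be the Green's function of the complement of $[\lambda_j,a_j]$ with pole at infinity. Then $g_j(\mu_j)=s_j$, and $g_j\ge4^jM/2$ on $[2,\infty)$. The maximum principle gives $\omega_1(\mu_j)\le2s_j/(4^jM)$. For $0\le x\le1$, the continuous lift $\frac12\sum_j\omega_1(\mu_j(x))$ of $A_1(\hat\mu(x))$ thus stays in $[0,4/M]$. If $M>4/\alpha_*$, then $A_1(\hat\mu(x))$ is not affine.
\end{proof}

\begin{remark}
We do not claim that (D) is necessary for each individual set. We also do not know whether the lower density in (D1) can be replaced by the upper density.
\end{remark}

\appendix
\section{Boundary behavior of Herglotz functions}\label{A}

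A Herglotz function is an analytic map $u\colon\bbC_+\to\bbC_+$. It has the form
\[
u(z)=c+dz+\int\Big(\frac1{\lambda-z}-\frac\lambda{1+\lambda^2}\Big)d\rho(\lambda),
\]
and we call $\rho$ its measure. It has finite vertical limits almost everywhere. We use two classical results. By \emph{Lindel\"of's theorem}, a bounded analytic function on $\bbC_+$ that has a limit along a curve ending at $\lambda\in\bbR$ has the same nontangential limit at $\lambda$. By \emph{L\"owner's lemma}, $\{\lambda\mid u(\lambda+i0)\in Z\}$ is a null set whenever $Z\subset\bbR$ is one. We also use the following facts.
\begin{itemize}
\item[(H1)] Let $u$ have a singular measure $\rho$, and let the measure of the Herglotz function $v$ be singular with respect to $\rho$. Then for $\rho$-a.e.\ $\lambda$, $u(\lambda+iy)\to\infty$ and $v(\lambda+iy)/u(\lambda+iy)\to0$ as $y\downarrow0$. This is a form of Poltoratski's theorem \cite{Po}; see \cite[Proposition 2.1]{PR}.
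\item[(H2)] Let $\Re u(\lambda+i0)=0$ a.e.\ on $E$. Then the singular part of $\rho$ is carried by the points at which $E$ has density zero. Moreover, $\rho(\{\lambda_0\})=0$ if $\int_{E\cap(\lambda_0-1,\lambda_0+1)}d\lambda/|\lambda-\lambda_0|=\infty$. See \cite[Theorems 1.1 and 1.2]{PR}.
\end{itemize}

\begin{theorem}\label{level}
Let $\chi=X(u_1,\dots,u_m)$ be analytic in $\bbC_+$, where $u_1,\dots,u_m$ are Herglotz functions and $X$ is continuous on $(\bbC_+\cup\bbR)^m$. Suppose that $\chi(\lambda+i0)$ is real a.e., and let $W$ be a component of $\{\Im\chi>0\}$. Let $G_1,G_2$ be Herglotz functions with absolutely continuous measures and no linear term. Then there is a curve in $W$ along which $\chi\to\infty$, $G_1/\chi\to0$, and $G_2/\chi\to0$.
\end{theorem}

\begin{proof}
By the minimum principle, $W$ is simply connected. Let $f\colon\bbC_+\to W$ be conformal. We first show that the Herglotz function $\chi\circ f$ has real boundary values a.e.

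For a.e.\ $\zeta\in\bbR$, the Herglotz functions $f$ and $u_k\circ f$ have finite vertical limits at $\zeta$, and $\lambda=f(\zeta+i0)$ lies on $\partial W$. If $\lambda\in\bbC_+$, then $\Im\chi(\lambda)=0$. If $\lambda\in\bbR$, Lindel\"of's theorem for $(u_k+i)^{-1}$ gives $(u_k\circ f)(\zeta+i0)=u_k(\lambda+i0)$. Hence $(\chi\circ f)(\zeta+i0)=\chi(\lambda+i0)$. By L\"owner's lemma this number is real for almost all such $\zeta$.

So the measure $\rho$ of $\chi\circ f$ is singular. We may assume $\rho\ne0$, for otherwise $\chi\circ f$ is linear and we replace $f(\zeta)$ by $f(-1/\zeta)$.

Each $\Im G_k$ is the Poisson integral of a function, and hence an increasing limit of bounded harmonic functions. The same is then true of $\Im(G_k\circ f)$. So $G_k\circ f$ has an absolutely continuous measure. By (H1), the curve $y\mapsto f(\zeta+iy)$, $y\downarrow0$, has the required properties for $\rho$-a.e.\ $\zeta$.
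\end{proof}

\begin{lemma}\label{nocurve}
Suppose that $\limsup_{h\downarrow0}\min\{d_+(\lambda,h),d_-(\lambda,h)\}>0$. Then $p$ does not tend to $0$ along any curve in $\bbC_+$ that ends at $\lambda$.
\end{lemma}

\begin{proof}
There is $\tau>0$ such that both $d_\pm(\lambda,h)\ge\tau$ for arbitrarily small $h$. Suppose that $p<\epsilon:=\tau/(20\pi)$ on a curve ending at $\lambda$. Choose such an $h$ so small that the curve starts outside the rectangle $[\lambda-h,\lambda+h]\times(0,2h]$. By \eqref{cone}, $p\ge\tau/(2\pi)$ on the upper side. So the curve enters the rectangle for the last time through a vertical side, say the right one.

Every $u\in(\lambda,\lambda+h)$ is then the real part of a point $u+iy$ of the curve with $y\le2h$. By \eqref{cone}, the interval $I_u=(u-y,u+y)$ satisfies $|E\cap I_u|\le\pi\epsilon|I_u|$. All these intervals lie in $(\lambda-2h,\lambda+3h)$. Each compact subinterval of $(\lambda,\lambda+h)$ is covered by finitely many of them, with no point in more than two. Hence $\tau h\le|E\cap(\lambda,\lambda+h)|\le10\pi\epsilon h=\tau h/2$, a contradiction.
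\end{proof}

\end{document}
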